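\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\numberwithin{equation}{section}

\begin{document}

\title[Kicked degenerate Hopf bifurcations]{A short proof that kicked degenerate\\
Hopf bifurcations have strange attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Degenerate Hopf bifurcation, rank one map, Misiurewicz map, SRB measure}


\begin{abstract}
Ott proved that periodic kicks turn the spiral sink of a degenerate Hopf
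bifurcation into a strange attractor with SRB measures, for a positive-measure
set of parameters. We give a short proof of this theorem. Like the original, it
ends by applying the rank one theorem of Wang and Young. We verify the hypotheses
of that theorem from scratch, by three elementary arguments. The proof also
allows a wider range of kicks and gives explicit constants.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Shear can turn a slowly decaying disturbance into stretching and folding. The
purpose of this paper is to show that, for a kicked spiral sink, very little
computation is needed to make this mechanism rigorous. We consider a planar sink
near a degenerate Hopf bifurcation, at which stability is lost without the birth
of a limit cycle. Ott~\cite{Ott} proved that if the angular velocity varies with
the radius, then suitable periodic kicks produce strange attractors. We give a
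simpler proof of all three parts of his theorem.

Both proofs rest on the rank one theorem of Wang and
Young~\cite{WY01, WY02, WY08}, a general result which we state in
Section~\ref{s:r1} and do not reprove. It is the only result we import, apart
from the smooth dependence of solutions of differential equations on their data.
To apply it, one has three tasks.
\begin{enumerate}[(1)]
\item Show that the kicked maps converge in $C^3$, with bounded Jacobian
distortion, to a singular limit. Here the limit is described by the circle maps
$f_a(x)=a+\lambda\sin x$.
\item Find a parameter $a$ for which both critical orbits of $f_a$ stay away from
the critical set.
\item Show that this map recovers the derivative lost near its critical points.
\end{enumerate}

For the first task, \cite{Ott} solves a truncated equation and then estimates the
effect of the higher-order terms, using iterated integrals and a comparison of
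variational equations. We instead take as coordinates two constants of motion of
the truncated equation. The entire vector field then tends to zero in $C^3$. This
gives the convergence and the Jacobian bound together.

For the second task, \cite{Ott} develops a criterion for families with several
parameters, which yields one good amplitude $\lambda$ in each sufficiently remote
interval of length $\pi$. To reach every large amplitude, it refers to an
adaptation of an argument in~\cite{WY02}. We need neither. If $\lambda$ is a
multiple of $\pi$, both critical points of $f_0$ land on the fixed point $0$. If
$\lambda$ is merely large, we repeatedly cut a parameter interval into five
pieces. Each critical point rules out at most two, so one always survives.

For the third task, the usual distortion estimate along the critical orbit is
unnecessary. The Lipschitz constant of $f_a$ already shows that an orbit follows
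the critical orbit for long enough.

Several ingredients have antecedents. The rescaling of the annulus and the form
of the singular limit are Ott's, and treating a divergent phase modulo $2\pi$ as
a parameter goes back to Wang and Young~\cite{WY02, WY03}. Our coordinates are an
instance of variation of constants. The existence of Misiurewicz parameters at
all large amplitudes was proved for the families $x+a+\lambda\Phi(x)$
in~\cite{WY02}; see also~\cite{WY03, LWY}, and see Takahasi~\cite{Tak} for finer
parameter exclusion in these families. What we contribute on this point is a
short argument, modelled on the strategies used in Schmidt's game~\cite{Sch}.
Binding an orbit to a critical orbit is an idea of Benedicks and
Carleson~\cite{BC}. The maps $k\pi\sin x$ are familiar postcritically finite
examples in complex dynamics; see for instance~\cite{Schl}.

Section~\ref{s:main} states the theorem. Section~\ref{s:mis} carries out the two
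one-dimensional tasks, and Section~\ref{s:r1} records the rank one theorem. In
Section~\ref{s:proof} we compute the singular limit and finish the proof.

\section{The kicked normal form and the main theorem}\label{s:main}

In polar coordinates, the unforced system is
\begin{equation}\label{e:nf}
\left\{
\begin{aligned}
\dot r&=-\mu r+r^5g_\mu(r,\theta),\\
\dot\theta&=\omega+\gamma_\mu\mu+\beta_\mu r^2+r^4h_\mu(r,\theta),
\end{aligned}
\right.
\end{equation}
where $\omega\in\RR$ is fixed and $\mu>0$ is small. As in~\cite{Ott}, the
coefficients depend smoothly on $\mu$, and $g_\mu$, $h_\mu$ are $C^4$ in
$(r,\theta)$. We use only that $\beta,\gamma,g,h$ are jointly $C^3$ in their
arguments for small $\mu\geqs0$ and $r\geqs0$. Write $\widehat F_t$ for the flow
of~\eqref{e:nf}.

Fix $K>1$, $L>0$ and exponents $0<\rho_2<\rho_1$. The kick $\kappa$ is the
translation of the plane by $(0,L\mu^{\rho_2})$. The annulus $\mathscr A$ and the
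relaxation time $\tau(\mu)$ are defined by
\[
\mathscr A=\{K^{-1}\mu^{\rho_1}\leqs r\leqs K\mu^{\rho_1}\},\qquad
(L\mu^{\rho_2}-K\mu^{\rho_1})\,e^{-\mu\tau(\mu)}=\mu^{\rho_1}.
\]
We study the map $\Psi_\mu=\widehat F_{\tau(\mu)}\circ\kappa$ on $\mathscr A$.
The properties (SA1)--(SA4) below are those of~\cite{Ott} and are spelled out in
Section~\ref{s:r1}. In order, they are a positive Lyapunov exponent, SRB measures
that describe almost every orbit, statistical limit laws, and uniqueness and
mixing of the SRB measure.

\begin{theorem}\label{t:main}
Suppose that $\beta_0\neq0$, $\rho_2\in(\frac13,\frac12)$ and $\rho_1=1-\rho_2$.
\begin{enumerate}[(1)]
\item For every $L>0$ there is $L^*\in[L,L+\pi/|\beta_0|]$ such that, with $L^*$
in place of $L$, the following holds. There are $\mu_0>0$ and a set
$\Delta\subset(0,\mu_0]$, meeting every interval $(0,\tilde\mu]$ in positive
Lebesgue measure, such that for each $\mu\in\Delta$ the map $\Psi_\mu$ sends
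$\mathscr A$ into its interior and has a strange attractor satisfying
\textup{(SA1)--(SA3)}.
\item If $L\geqs10^6/|\beta_0|$, then such a set $\Delta=\Delta(L)$ exists for
$L$ itself.
\item If $L\geqs10^6/|\beta_0|$ and $\mu\in\Delta(L)$, then \textup{(SA4)} also
holds.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~2.1]{Ott}. That theorem assumes
$\rho_2\in(\frac38,\frac12)$, requires $|\beta_0|L$ to be large in~(1) as well,
and leaves the thresholds unspecified. We have not tried to optimize the constant
$10^6$.

\section{Finding Misiurewicz parameters}\label{s:mis}

Let $S^1=\RR/2\pi\ZZ$, with its usual distance $d$. The rank one theorem starts
from a map in the following class.

\begin{definition}\label{d:mis}
A $C^2$ map $f:S^1\to S^1$ with critical set $C$ is a \emph{Misiurewicz map} if
there are a neighborhood $V$ of $C$ and constants $\chi>0$, $m_0\in\NN$,
$d_0\in(0,1]$ with the following properties.
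\begin{enumerate}[(A)]
\item Suppose $x,f(x),\dots,f^{n-1}(x)\notin V$. If $n\geqs m_0$, then
$|(f^n)'(x)|\geqs e^{\chi n}$. If $f^n(x)\in V$, then
$|(f^n)'(x)|\geqs d_0e^{\chi n}$.
\item $f^n(c)\notin V$ for all $c\in C$ and $n\geqs1$.
\item $f''$ does not vanish on $V$. For each $x\in V\setminus C$ there is
$p\geqs1$ such that $f^j(x)\notin V$ for $0<j<p$ and
$|(f^p)'(x)|\geqs d_0^{-1}e^{\chi p/3}$.
\end{enumerate}
\end{definition}

In the rest of this section,
\[
f_a(x)=a+\lambda\sin x,\qquad \lambda>0,\qquad C=\tfrac\pi2+\pi\ZZ .
\]
Note that $|f_a'(x)|=\lambda\sin d(x,C)$ and $|f_a''(x)|=\lambda\cos d(x,C)$.

\subsection{A criterion}

For $0<\delta\leqs\frac34$, consider the condition
\begin{equation}\label{e:avoid}
d(f_a^n(c),C)>2\delta\qquad\text{for all $c\in C$ and $n\geqs1$}.
\end{equation}

\begin{lemma}\label{l:crit}
If \eqref{e:avoid} holds and $q:=\sqrt\lambda\,\sin\delta>1$, then $f=f_a$ is a
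Misiurewicz map, with $V=\{x:d(x,C)<\delta\}$, $e^\chi=q$ and $m_0=d_0=1$.
\end{lemma}

\begin{proof}
Since $\lambda>1$, we have $|f'|\geqs\lambda\sin\delta\geqs q$ outside $V$. This
gives (A). Property (B) follows from \eqref{e:avoid}, and $f''\ne0$ on $V$.

Let $c\in C$ and $0<s=d(x,c)<\delta$. Then
$d(f(x),f(c))\leqs\lambda(1-\cos s)\leqs\lambda s^2$. As $f$ is
$\lambda$-Lipschitz,
\[
d(f^j(x),f^j(c))\leqs\lambda^js^2\qquad(j\geqs1).
\]
Let $p\geqs1$ be the least integer with $\lambda^ps^2>\delta^2$. For $0<j<p$ the
distance above is at most $\delta^2<\delta$, so $f^j(x)\notin V$
by~\eqref{e:avoid}. By concavity, $\sin s\geqs(s/\delta)\sin\delta$. Hence
\[
|(f^p)'(x)|\geqs\lambda\sin s\,(\lambda\sin\delta)^{p-1}
\geqs\frac s\delta\,(\lambda\sin\delta)^p
>\lambda^{-p/2}(\lambda\sin\delta)^p=q^p\geqs e^{\chi p/3}.\qedhere
\]
\end{proof}

\subsection{The choice of parameter}

\begin{proposition}\label{p:par}
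Condition \eqref{e:avoid} holds in each of the following cases:
\begin{enumerate}[(1)]
\item $\lambda$ is a positive multiple of $\pi$, $\delta=\frac34$ and $a=0$;
\item $\lambda\geqs10^6$, $\delta=\frac1{50}$ and $a$ is a suitable point of
$[0,\frac12]$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), $f_0(\pm\frac\pi2)=\pm\lambda\in\pi\ZZ$ and $f_0(\pi\ZZ)=\{0\}$. The
set $\pi\ZZ$ is at distance $\frac\pi2>\frac32$ from $C$.

For case (2) we work on the real line. The set to be avoided is
\[
B=\{x\in\RR:d(x,C)\leqs\tfrac1{25}\}.
\]
Its components have length $\frac2{25}<\frac1{10}$, and the gaps between them
have length $\pi-\frac2{25}>3$. For a critical point $c=\pm\frac\pi2$, put
$x_n(a)=f_a^n(c)$. Let a prime denote $d/da$, and put $w_n=1/x_n'$.

\smallskip\noindent\emph{Step 1. If $x_1(a),\dots,x_{n-1}(a)\notin B$, then $w_n$
is defined near $a$, and at $a$}
\begin{equation}\label{e:w}
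|w_n|\leqs1,\qquad |w_n'|\leqs\tfrac1{15},\qquad
|w_n|\leqs\tfrac15|w_{n-1}|\quad(\text{if }n\geqs2).
\end{equation}
For $n=1$ we have $w_1\equiv1$. Assume \eqref{e:w}, and suppose that also
$x_n(a)\notin B$. Then
$|w_n+\lambda\cos x_n|\geqs\lambda\sin\frac1{25}-1\geqs\lambda/30$. From
$x_{n+1}'=1+\lambda x_n'\cos x_n$ and $w_nx_n'=1$ we obtain
\[
w_{n+1}=\frac{w_n}{w_n+\lambda\cos x_n},\qquad
w_{n+1}'=\frac{\lambda(w_n'\cos x_n+\sin x_n)}{(w_n+\lambda\cos x_n)^2}.
\]
Thus $|w_{n+1}|\leqs30|w_n|/\lambda$ and $|w_{n+1}'|\leqs1800/\lambda$, which
completes the induction.

\smallskip
Call a compact interval $J$ \emph{admissible for $c$} if, for some time
$n\geqs1$,
\[
x_1,\dots,x_{n-1}\notin B\quad\text{and}\quad|w_n|\leqs2|J|
\qquad\text{everywhere on }J.
\]

\smallskip\noindent\emph{Step 2. If an interval $J$ admissible for $c$ is cut
into five equal closed pieces, then at least three of them are admissible for
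$c$.}

Let $n$ be a time at which $J$ is admissible. If $|w_n|\leqs\frac25|J|$ on all of
$J$, then all five pieces are admissible at time $n$. Otherwise, the bound on
$w_n'$ gives $|w_n|>\frac25|J|-\frac1{15}|J|=\frac13|J|$ on all of $J$, and so
\[
\frac1{2|J|}\leqs|x_n'|<\frac3{|J|}\qquad\text{on }J.
\]
By the upper bound, $x_n(J)$ has length less than $3$, so it meets at most one
component of $B$. By the lower bound, $x_n$ is monotone on $J$ and the image of
each piece has length at least $\frac1{10}$. That component therefore meets at
most two of the five images. On every other piece, $x_n\notin B$, and
\eqref{e:w} gives $|w_{n+1}|\leqs\frac25|J|$. These pieces are admissible at time
$n+1$.

\smallskip\noindent\emph{Step 3. Conclusion.}
The interval $J_0=[0,\frac12]$ is admissible for both critical points at
time~$1$. Each critical point rules out at most two pieces out of five. Hence
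there are intervals $J_0\supset J_1\supset\cdots$ with $|J_k|=\frac12 5^{-k}$,
each admissible for both critical points, possibly at different times. Let $a^*$
be their common point. Fix $c$, and let $n_k$ be a time at which $J_k$ is
admissible for $c$. Since $|x_{n_k}'(a^*)|\geqs5^k$, the sequence $(n_k)$ is
unbounded. Therefore $x_n(a^*)\notin B$ for every $n\geqs1$.
\end{proof}

\section{The rank one theorem}\label{s:r1}

Let $M=S^1\times[K^{-1},K]$, with coordinates $(x,z)$. Consider maps
$T_{a,n}:M\to M$ indexed by $a\in[-1,1]$ and by large integers $n$. The customary
normalization has transverse coordinate $\log z/\log K\in[-1,1]$ and small
parameter $b=1/n$. The hypotheses are as follows.

\begin{enumerate}[\bfseries(G1)]
\item \textbf{Regularity.} For each $n$, the map $(x,z,a)\mapsto T_{a,n}(x,z)$ is
$C^3$. Each $T_{a,n}$ embeds $M$ in its interior. The ratio
$\max_M|\det DT_{a,n}|/\min_M|\det DT_{a,n}|$ is bounded independently of $a$ and
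$n$.
\item \textbf{Singular limit.} As $n\to\infty$, the maps
$(x,z,a)\mapsto T_{a,n}(x,z)$ converge in $C^3$ to a map of the form
$(x,z,a)\mapsto(F_a(x,z),1)$. Put $f_a=F_a(\cdot,1)$.
\item \textbf{Expansion.} For some $a^*\in(-1,1)$, $f=f_{a^*}$ is a Misiurewicz
map.
\item \textbf{Transversality.} For each critical point $c$ of $f$,
\[
\sum_{k=0}^\infty
\frac{(\partial_af_a)(f^k(c))|_{a=a^*}}{(f^k)'(f(c))}\neq0 .
\]
\item \textbf{Nondegeneracy.} For each critical point $c$ of $f$,
$\partial_zF_{a^*}(c,1)\ne0$.
\item \textbf{Mixing.} We have $e^{\chi/3}>2$, and $f$ maps each of its intervals
of monotonicity onto $S^1$.
\end{enumerate}

The series in (G4) is the standard expression for the difference between the
velocity of the critical value and that of the hyperbolic continuation of
$f(c)$~\cite{TTY, WY06}. The second half of (G6) is a special case of the usual
requirement that some power of the transition matrix of $f$ be positive.

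For $T=T_{a,n}$, the attractor is $\bigcap_{k\geqs0}T^k(M)$ and its basin is the
interior of $M$. An invariant probability measure is an \emph{SRB measure} if it
has a positive Lyapunov exponent almost everywhere and absolutely continuous
conditional measures on unstable manifolds. The conclusions are as follows.

\begin{enumerate}[\bfseries(S{A}1)]
\item At Lebesgue-almost every point of the basin,
$\lim_{k\to\infty}\frac1k\log\|DT^k\|>0$.
\item The number of ergodic SRB measures is finite and positive, and none of them
has a zero Lyapunov exponent. For Lebesgue-almost every point of the basin, the
time averages of all continuous functions converge to their integrals against one
of these measures.
\item Under each ergodic SRB measure, H\"older observables of mean zero obey the
central limit theorem, with positive variance unless the observable is a
coboundary. If a power of $T$ has a mixing SRB measure, then the corresponding
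correlations of H\"older observables decay exponentially, at a rate depending on
the observables only through their H\"older exponent.
\item There is exactly one SRB measure. It is mixing, and indeed Bernoulli.
\end{enumerate}

\begin{theorem}[Wang and Young \cite{WY01, WY02, WY08}]\label{t:wy}
Assume \textup{(G1)--(G5)}. For every sufficiently large $n$ there is a set
$A_n\subset[-1,1]$ of positive Lebesgue measure such that, for $a\in A_n$, the
map $T_{a,n}$ has a strange attractor satisfying \textup{(SA1)--(SA3)}. If
\textup{(G6)} also holds, then these maps satisfy \textup{(SA4)} as well.
\end{theorem}

This is the planar, one-parameter form of the theorem used in~\cite{WY03} and
quoted in \cite[Section~4]{Ott}.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Fix $L>0$. Write $\rho=\rho_2$ and
\[
\lambda=|\beta_0|L,\qquad \ve=\mu^{1-2\rho},\qquad
\sigma=\mu\tau(\mu)=\log\frac{L-K\ve}{\ve},\qquad
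\eta=\sigma\mu^{6\rho-2}.
\]
Thus $\mu^{\rho_1}=\ve\mu^\rho$ and $\mu^{2\rho}=\mu/\ve$. Let $\theta_*=0$ if
$\beta_0>0$ and $\theta_*=\pi$ if $\beta_0<0$. We identify $\mathscr A$ with $M$
through
\[
x=\theta-\theta_*,\qquad z=r/\mu^{\rho_1},
\]
so that $\beta_0L\sin\theta=\lambda\sin x$.

\subsection{Coordinates that follow the truncated flow}\label{ss:coord}

Measure time by $u=t/\tau(\mu)\in[0,1]$. If $g=h=0$, then the trajectory of the
kicked origin has radius $L\mu^\rho e^{-\sigma u}$ and angle
\[
\Theta(u,\mu)=\frac\pi2+\Big(\frac\omega\mu+\gamma_\mu\Big)\sigma u
+\frac{\beta_\mu L^2}{2\ve}\,(1-e^{-2\sigma u}).
\]
For general $g$ and $h$, introduce time-dependent coordinates $(X,Y)$ by
\begin{equation}\label{e:XY}
\begin{aligned}
r&=\mu^\rho e^{-\sigma u}R,\qquad\text{where }R=\sqrt{L^2+\ve X},\\
\theta&=\Theta(u,\mu)+\tfrac12\beta_\mu(1-e^{-2\sigma u})X+Y .
\end{aligned}
\end{equation}
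Substitute this into \eqref{e:nf}, using $d/du=(\sigma/\mu)\,d/dt$. Every term
not containing $g$ or $h$ cancels, and we are left with
\begin{equation}\label{e:ode}
\left\{
\begin{aligned}
\frac{dX}{du}&=2\eta\,e^{-4\sigma u}R^6g_\mu(r,\theta),\\
\frac{dY}{du}&=\eta\,e^{-4\sigma u}\big(\ve R^4h_\mu(r,\theta)
-\beta_\mu(1-e^{-2\sigma u})R^6g_\mu(r,\theta)\big).
\end{aligned}
\right.
\end{equation}

The map $\Psi_\mu$ now factors into three maps. First, the kick sends the point
$\ve\mu^\rho ze^{i\theta}$ of $\mathscr A$ to $\mu^\rho(iL+\ve ze^{i\theta})$. At
$u=0$ this point has coordinates
\begin{equation}\label{e:in}
X_0=2Lz\sin\theta+\ve z^2,\qquad
Y_0=-\arctan\frac{\ve z\cos\theta}{L+\ve z\sin\theta}.
\end{equation}
Second, the map $P$ that solves \eqref{e:ode} from $u=0$ to $u=1$ sends
$(X_0,Y_0)$ to a point $(X_1,Y_1)$. Third, with $\xi(\mu)=\Theta(1,\mu)$, formula
\eqref{e:XY} at $u=1$ returns the point
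\begin{equation}\label{e:out}
x_1=\xi(\mu)-\theta_*+\tfrac12\beta_\mu(1-e^{-2\sigma})X_1+Y_1,\qquad
z_1=\frac{\sqrt{L^2+\ve X_1}}{L-K\ve}.
\end{equation}

\subsection{The singular limit}

The phase $\xi(\mu)$ diverges as $\mu\to0$. We therefore divide attention among
short windows of $\mu$, on each of which $\xi$ changes by a bounded amount.

Let $\DD=\mu\,\partial/\partial\mu$. As $\mu\to0$ we have
$\sigma\sim(1-2\rho)\log(1/\mu)$, and $\DD^k\sigma=O(1)$ for $1\leqs k\leqs3$.
Put $N(\mu)=\sigma/\mu$ if $\omega\ne0$, and $N(\mu)=1/\ve$ if $\omega=0$. In
both cases $N\to\infty$. Differentiating $\Theta$ term by term gives
\begin{equation}\label{e:Theta}
\DD^k\Theta=O(N)\quad(1\leqs k\leqs3),\qquad
\frac{\DD\xi}{N}\longrightarrow
\begin{cases}
-\omega&\text{if }\omega\ne0,\\
-\frac12(1-2\rho)\beta_0L^2&\text{if }\omega=0,
\end{cases}
\end{equation}
where the first estimate is uniform in $u\in[0,1]$. The limit is nonzero in both
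cases. In particular $|\xi|\to\infty$, so there is a sequence $\mu_n\to0$ with
$\xi(\mu_n)\equiv\theta_*\pmod{2\pi}$. For large $n$, define
\[
\mu(a,n)=\mu_n\exp\big(a/\DD\xi(\mu_n)\big),\qquad a\in[-1,1],
\]
and let $T_{a,n}$ be the map $\Psi_{\mu(a,n)}$ written in the coordinates
$(x,z)$.

\begin{proposition}\label{p:lim}
For large $n$, the family $T_{a,n}$ satisfies \textup{(G1)} and \textup{(G2)},
with
\[
F_a(x,z)=a+\lambda z\sin x .
\]
\end{proposition}

\begin{proof}
Regard all functions of $\mu$ as functions of $a$, so that
$\partial_a=\DD/\DD\xi(\mu_n)$. Both $\mu(a,n)/\mu_n$ and $N(\mu(a,n))/N(\mu_n)$
tend to $1$ uniformly in $a$. Hence \eqref{e:Theta} gives
$\partial_a^k\Theta=O(N(\mu_n)^{1-k})$ for $1\leqs k\leqs3$. As $n\to\infty$, we
have the following.
\begin{enumerate}[(i)]
\item The $a$-derivatives of $\Theta$ and $\sigma$ of orders $1$ to $3$ are
bounded, uniformly in $u$ and $n$.
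\item $\xi-\xi(\mu_n)\to a$ in $C^3[-1,1]$. Indeed, at $a=0$ this function has
value $0$ and derivative $1$, and its second and third derivatives tend to $0$
uniformly.
\item The functions $\mu$, $\mu^\rho$, $\ve$, $e^{-\sigma}$, $\beta_\mu-\beta_0$
and $\eta$ tend to $0$ in $C^3[-1,1]$, because their $\DD$-derivatives of orders
$0$ to $3$ tend to $0$ with $\mu$. For $\eta$, this is where we use
$\rho>\frac13$.
\end{enumerate}

Consider \eqref{e:ode} on the strip $|X|\leqs2LK+1$. By (i), (iii) and
\eqref{e:XY}, the quantities $e^{-\sigma u}$, $R$, $r$ and $\theta$ have bounded
derivatives of orders $1$ to $3$ in $(X,Y,a)$, uniformly in $u$ and $n$. The
first two are themselves bounded, $r$ tends to $0$, and $g$ and $h$ are periodic
in $\theta$. So the right side of \eqref{e:ode} is $\eta$ times a function that
is bounded in $C^3$. It therefore tends to $0$ in $C^3$ as a function of
$(X,Y,a)$, uniformly in $u\in[0,1]$.

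It follows that, for large $n$, solutions starting in $|X|\leqs2LK+\frac12$ stay
in the strip up to $u=1$. By smooth dependence of solutions on initial data and
parameters, $P$ tends to the identity in $C^3$, jointly in $(X,Y,a)$.

By (iii) and \eqref{e:in}, $(X_0,Y_0)\to(2Lz\sin\theta,0)$ in $C^3$ as a function
of $(x,z,a)$. Hence $(X_1,Y_1)$ has the same limit. By (ii), (iii) and
\eqref{e:out},
\[
(x_1,z_1)\longrightarrow(a+\beta_0Lz\sin\theta,\,1)=(a+\lambda z\sin x,\,1)
\qquad\text{in }C^3 .
\]
This proves (G2). It also shows that $T_{a,n}$ maps $M$ into its interior for
large $n$. The map is an embedding because it is a translation followed by a flow
map.

It remains to bound the Jacobian. By \eqref{e:XY}, at time $u$ the area form is
\[
r\,dr\wedge d\theta=\tfrac12\ve\mu^{2\rho}e^{-2\sigma u}\,dX\wedge dY .
\]
The kick preserves area, so $\Psi_\mu$ multiplies area by $e^{-2\sigma}\det DP$.
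On $M$, the area form is a constant multiple of $z\,dz\wedge dx$. Thus
\[
\det DT_{a,n}=e^{-2\sigma}\,\frac z{z_1}\,\det DP .
\]
Here $\sigma$ is constant on $M$, $K^{-1}\leqs z\leqs K$, and $z_1$ and $\det DP$
tend to $1$ uniformly. The ratio in (G1) is therefore at most $2K^2$ for large
$n$.
\end{proof}

\subsection{Verification of (G3)--(G6)}

For part (1) of Theorem~\ref{t:main}, let $L^*$ be the least multiple of
$\pi/|\beta_0|$ with $L^*\geqs L$, and replace $L$ by $L^*$. Then $\lambda$ is a
positive multiple of $\pi$. Take $a^*$ and $\delta$ from
Proposition~\ref{p:par}(1), so that
\[
q=\sqrt\lambda\,\sin\delta\geqs\sqrt\pi\,\sin\tfrac34>1 .
\]
For parts (2) and (3) we have $\lambda\geqs10^6$. Take $a^*$ and $\delta$ from
Proposition~\ref{p:par}(2), so that
\[
q\geqs1000\sin\tfrac1{50}>19 .
\]

In either case, Lemma~\ref{l:crit} gives (G3) with $e^\chi=q$. Along the critical
orbits, from the critical values onward, \eqref{e:avoid} and $\delta<\frac\pi4$
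give
\[
|f'|\geqs\lambda\sin2\delta\geqs2\lambda\sin^2\delta=2q^2>2 .
\]
Since $\partial_af_a=1$, the series in (G4) is at least
$1-\sum_{k\geqs1}(2q^2)^{-k}>0$. Condition (G5) holds because
$\partial_zF_{a^*}(\pm\frac\pi2,1)=\pm\lambda$. If $\lambda\geqs10^6$, then
$q>8$, and each interval of monotonicity has a lifted image of length
$2\lambda>2\pi$. So (G6) holds in that case too.

Theorem~\ref{t:wy} now provides sets $A_n$ of positive measure for all $n$ beyond
some $n_0$. Put
\[
\Delta=\bigcup_{n\geqs n_0}\{\mu(a,n):a\in A_n\}.
\]
Each map $a\mapsto\mu(a,n)$ is a diffeomorphism onto its image, and these images
shrink to $0$. Hence $\Delta$ is bounded and meets every interval
$(0,\tilde\mu]$ in positive measure. For $\mu\in\Delta$, the map $\Psi_\mu$ on
$\mathscr A$ is smoothly conjugate to some $T_{a,n}$ with $a\in A_n$. It
therefore satisfies (SA1)--(SA3), and also (SA4) when $|\beta_0|L\geqs10^6$. This
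proves Theorem~\ref{t:main}.\qed

\end{document}
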